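# A Lipschitz functional calculus for noncommuting self-adjoint operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend functions $f(N_1,\dots,N_n)$ of commuting self-adjoint operators to noncommuting tuples. In the operator norm, every continuous $f$ has an extension whose modulus of continuity exceeds that on commuting tuples by at most an absolute constant factor. For $f$ in the Besov class $B^1_{\infty,1}(\mathbb R^n)$ we construct an explicit linear calculus. It is Lipschitz in all symmetric norms and multiplicative modulo any symmetrically normed ideal containing the commutators. On the other hand, some operator Lipschitz functions have no extension that is Lipschitz in the trace norm.

## 1. Introduction

Farforovskaya [F] found Lipschitz functions $f$ on $\mathbb R$ that are not *operator Lipschitz*: for self-adjoint $A$ and $B$, the norm $\|f(A)-f(B)\|$ cannot be bounded by a multiple of $\|A-B\|$. Peller [Pe1] proved that Besov smoothness $B^1_{\infty,1}$ suffices for such a bound, and Aleksandrov and Peller [AP1] proved that Hölder functions are operator Hölder. Both theorems remain true for normal operators [APPS] and for commuting tuples [NP].

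For noncommuting pairs, Aleksandrov, Nazarov and Peller [ANP1], [ANP2] studied the *ordered calculus*
$$f(A_1,A_2)=\iint f(x,y)\,dE_{A_1}(x)\,dE_{A_2}(y).$$
For $f\in B^1_{\infty,1}(\mathbb R^2)$ it is Lipschitz in the Schatten norms $\boldsymbol S_p$ with $1\le p\le2$. This fails for $p>2$ and for the operator norm, where Hölder estimates fail too. For triples the Lipschitz estimate fails in every $\boldsymbol S_p$ [Pe2]. The work on commutator estimates and multiplicativity modulo $\boldsymbol S_p$ for this class in [AP4], [Pe3], [AP6] is likewise confined to pairs and to $p\le2$.

In this paper we ask whether these failures are caused by noncommutativity or by the ordering. Thus we allow any *extension* of $f$, that is, any map on tuples that equals $f(N)$ on commuting tuples $N$.

A *tuple* $A=(A_1,\dots,A_n)$ always consists of bounded self-adjoint operators on a separable Hilbert space. The letters $M,N$ are reserved for commuting tuples. The norm of an $n$-tuple of operators, such as $AR-RB=(A_jR-RB_j)_j$, is the maximum of the norms of its entries. For a continuous $f:\mathbb R^n\to\mathbb C$ put
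$$\Omega_f(\delta)=\sup\{\|f(M)-f(N)\|:\ \|M-N\|\le\delta\}.$$
We obtain three results.

1. Every $f$ has an extension $F$ with
$$\|F(A)-F(B)\|\le C\,\Omega_f(\|A-B\|),$$
where $C$ is absolute, in particular independent of $n$ (§2). So a Lipschitz extension in the operator norm exists if and only if $f$ is operator Lipschitz on commuting tuples.

2. For every $n$ there is a linear extension $f\mapsto f\langle A\rangle$ such that
$$\|f\langle A\rangle-f\langle B\rangle\|_{\mathfrak I}\le c_n\|f\|_{B^1_{\infty,1}}\|A-B\|_{\mathfrak I}$$
in every symmetric norm, including the operator norm. It also satisfies Hölder estimates (§3), and its failure to be multiplicative is controlled by $\max\|[A_i,A_j]\|_{\mathfrak I}$ (§4).

3. A function with a Lipschitz extension in the trace norm must be differentiable everywhere (§5). Hence the first result has no trace norm analogue, already for pairs.

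We give up the rule that $u(x)v(y)$ is sent to $u(A_1)v(A_2)$. This is unavoidable for a linear calculus, since the counterexamples of [ANP1] are finite sums of such products.

## 2. Estimates in the operator norm

Fix a continuous $f$ and put
$$\omega(\delta)=\sup\{\|[f(N),R]\|:\ \|R\|\le1,\ \|NR-RN\|\le\delta\}.$$
This function is nondecreasing. Replacing $R$ by $R/t$ shows that $\omega(t\delta)\le t\,\omega(\delta)$ for $t\ge1$. The following comparison is essentially in [AP3].

**Lemma 2.1.** $\Omega_f\le\omega\le2\Omega_f$.

*Proof.* For the first inequality, use the tuple $M\oplus N$ and $R=\begin{pmatrix}0&I\\0&0\end{pmatrix}$.

For the second, passing to $N\oplus N$ and $\begin{pmatrix}0&R\\R^*&0\end{pmatrix}$, we may assume that $R=R^*$. Then $\|e^{\pm iR}Ne^{\mp iR}-N\|\le\delta$, and so $\|[f(N),\sin R]\|\le\Omega_f(\delta)$. Now $R=\arcsin(\sin R)$, $\|\sin R\|\le\sin1$, and the Taylor coefficients of $\arcsin$ are nonnegative. Hence $\|[f(N),R]\|\le\Omega_f(\delta)/\cos1$. ∎

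The next lemma is a variant of the Schur multiplier description of operator Lipschitz functions (see [JW], [AP5]). We identify vectors with operators defined on $\mathbb C$.

**Lemma 2.2.** *Let $f$ be real, $\omega(1)\le1$, and let $E\subset\mathbb R^n$ be finite. There are a Hilbert space $\mathscr K$, vectors $\gamma(x)\in\mathscr K$ of norm at most $1$, self-adjoint contractions $\sigma_1,\dots,\sigma_n$ with mutually orthogonal ranges, and a skew-adjoint contraction $\tau$ such that*
$$f(x)-f(y)=\gamma(x)^*\Big(\tau+\sum_j(x_j-y_j)\sigma_j\Big)\gamma(y),\qquad x,y\in E.$$

*Proof.* Let $N$ be the tuple of coordinate multiplications on $\ell^2(E)$. The map
$$R\oplus[N_1,R]\oplus\dots\oplus[N_n,R]\ \mapsto\ [f(N),R]$$
is completely contractive, as one sees by applying $\omega(1)\le1$ to the tuples $N\otimes I_m$.

By Wittstock's extension and factorization theorems [Pa, Theorems 8.2 and 8.4], a complete contraction from a subspace of a unital $C^*$-algebra into $\mathcal B(\mathscr H)$ has the form $V^*\pi(\cdot)W$. Here $\pi$ is a $*$-representation and $V,W$ are contractions. In our case we may take $\pi(T_0\oplus\dots\oplus T_n)=\bigoplus_jT_j\otimes I_{\mathscr K_j}$.

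Let $e_y\otimes\alpha_j(y)$ and $e_x\otimes\beta_j(x)$ be the components of $We_y$ in $e_y\otimes\mathscr K_j$ and of $Ve_x$ in $e_x\otimes\mathscr K_j$. Taking $R=e_xe_y^*$ gives
$$f(x)-f(y)=\beta_0(x)^*\alpha_0(y)+\sum_{j\ge1}(x_j-y_j)\beta_j(x)^*\alpha_j(y),$$
with $\sum_j\|\alpha_j(y)\|^2\le1$ and $\sum_j\|\beta_j(x)\|^2\le1$. Interchange $x$ and $y$, conjugate, change the sign, and average with the original identity. This gives the assertion with $\gamma=2^{-1/2}\bigoplus_{j\ge0}(\alpha_j\oplus\beta_j)$. The operator $\tau$ acts on the zeroth summand by $a\oplus b\mapsto(-b)\oplus a$, and $\sigma_j$ acts on the $j$th summand by $a\oplus b\mapsto b\oplus a$. ∎

Let $d(A)$ be the distance from $A$ to the closed set of commuting tuples on the same space $\mathscr H$. We now turn Lemma 2.2 into a resolvent formula, as is done in the theory of Nevanlinna realizations (cf. [AMY]). Moving the resolvent off the real axis allows us to substitute noncommuting tuples.

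**Theorem 2.3.** *Let $f$ be real and $0<\omega(\delta)<\infty$. There is a map $G_\delta$, defined on the tuples with $d(A)<\delta$, such that*
$$\|G_\delta(A)-G_\delta(B)\|\le13\,\frac{\omega(\delta)}{\delta}\|A-B\|,$$
*and $\|G_\delta(A)-f(N)\|\le13\,\omega(\delta)$ whenever $\|A-N\|<\delta$.*

*Proof.* By rescaling, let $\delta=\omega(\delta)=1$. Take a finite set $E\ni0$ and apply Lemma 2.2. Put
$$z(x)=\sum_jx_j\sigma_j-\tau/2,\qquad q(x)=z(x)\gamma(x),\qquad\gamma_0=\gamma(0),\quad q_0=q(0).$$
Then
$$f(x)-f(y)=q(x)^*\gamma(y)-\gamma(x)^*q(y).\tag{2.1}$$
It follows that $(q(x)-q_0)^*(\gamma(y)-\gamma_0)=(\gamma(x)-\gamma_0)^*(q(y)-q_0)$. Let $P$ be the orthogonal projection onto the span $\mathscr D$ of the vectors $\gamma(x)-\gamma_0$. The last identity shows that
$$X(\gamma(x)-\gamma_0)=P(q(x)-q_0)$$
defines a self-adjoint operator $X$ on $\mathscr D$. From now on $X,P,\tau,\gamma_0,q_0$ are tensored with $I_{\mathscr H}$.

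Call a pair of operators $\Gamma,Q:\mathscr H\to\mathscr K\otimes\mathscr H$ *admissible* if $\Gamma-\gamma_0$ maps into $\mathscr D\otimes\mathscr H$ and $X(\Gamma-\gamma_0)=P(Q-q_0)$. Its *value* is $G=f(0)I+\gamma_0^*Q-q_0^*\Gamma$. For two admissible pairs, the self-adjointness of $X$ gives
$$(Q_1-q_0)^*(\Gamma_2-\gamma_0)=(\Gamma_1-\gamma_0)^*(Q_2-q_0).$$
Expanding and using $q_0^*\gamma_0=\gamma_0^*q_0$, we get
$$G_1^*-G_2=Q_1^*\Gamma_2-\Gamma_1^*Q_2.\tag{2.2}$$

We use two kinds of admissible pairs. First, let $N$ have joint spectrum in $E$ and put $z(N)=\sum\sigma_j\otimes N_j-\tau/2$. Then $(\gamma(N),z(N)\gamma(N))$ is admissible, and its value is $f(N)$ by (2.1).

Second, for any tuple $A$ put $Z_\pm=\sum\sigma_j\otimes A_j\pm iI$. The operator $X-PZ_\pm P$ on $\mathscr D\otimes\mathscr H$ has an inverse of norm at most $1$. With
$$\Gamma_\pm(A)=\gamma_0+(X-PZ_\pm P)^{-1}P(Z_\pm\gamma_0-q_0),$$
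the pair $(\Gamma_\pm(A),Z_\pm\Gamma_\pm(A))$ is admissible. Denote its value by $G_\pm(A)$.

Subtracting the equations for the two kinds of pairs, we obtain
$$\Gamma_\pm(A)-\gamma(N)=(X-PZ_\pm P)^{-1}P\,(Z_\pm-z(N))\,\gamma(N).$$
The $\sigma_j$ have orthogonal ranges, so $\|\sum\sigma_j\otimes T_j\|\le\max\|T_j\|$. Therefore, if $\|A-N\|<1$, then $\|Z_\pm-z(N)\|\le5/2$ and $\|\Gamma_\pm(A)\|\le7/2$. By (2.2),
$$G_-(A)^*-G_+(B)=\Gamma_-(A)^*\Big(\sum_j\sigma_j\otimes(A_j-B_j)\Big)\Gamma_+(B),$$
$$f(N)-G_+(A)=\gamma(N)^*\big(z(N)^*-Z_+\big)\Gamma_+(A).$$
Taking $B=A$ shows that $G_-(A)^*=G_+(A)$. So $G_+$ satisfies both required estimates, with constants $49/4$ and $35/4$, as long as the nearby commuting tuples have spectrum in $E$.

Finally, let $E$ run through an increasing sequence of finite sets with dense union. Every $N$ is a norm limit of commuting tuples with spectra in these sets. Hence, for $d(A)<1$, the operators $G_+(A)$ form a bounded sequence. Define $G_1(A)$ as their weak limit along a fixed free ultrafilter. Both estimates pass to the limit. ∎

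A Whitney partition of unity now gives the main result of this section.

**Theorem 2.4.** *There is an absolute constant $C$ with the following property. For every $n$, every continuous $f:\mathbb R^n\to\mathbb C$ has an extension $F$ such that, for all tuples $A$ and $B$,*
$$\|F(A)-F(B)\|\le C\,\Omega_f(\|A-B\|).$$

*Proof.* We may assume that $f$ is real. If $\omega$ is infinite at one positive argument, it is infinite at all of them. If it vanishes at one, $f$ is constant. So assume that $0<\omega<\infty$ on $(0,\infty)$.

For $k\in\mathbb Z$, let $\psi_k$ be the piecewise linear hat function supported on $[2^{k-1},2^{k+1}]$ with $\psi_k(2^k)=1$. Write $G^{(k)}=G_{2^{k+2}}$. Put $F(A)=f(A)$ if $d(A)=0$, and otherwise
$$F(A)=\sum_k\psi_k(d(A))\,G^{(k)}(A).$$
The nonzero terms have $2d(A)<2^{k+2}<8d(A)$. Choose a commuting $N_A$ with $\|A-N_A\|\le2d(A)$. Then $\|F(A)-f(N_A)\|\le13\,\omega(8d(A))$.

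Let $s=\|A-B\|>0$ and $d=\max\{d(A),d(B)\}$. If $d\le2s$, then $\|N_A-N_B\|\le9s$, and so
$$\|F(A)-F(B)\|\le26\,\omega(16s)+\omega(9s).$$

If $d>2s$, both $d(A)$ and $d(B)$ lie in $(d/2,d]$. Only the indices with $d<2^{k+2}<8d$ contribute, and there are at most three of them. Choose $N$ with $\|B-N\|<2^{k+2}$ for all these $k$. Then
$$F(A)-F(B)=\sum_k\psi_k(d(A))\big(G^{(k)}(A)-G^{(k)}(B)\big)+\sum_k\big(\psi_k(d(A))-\psi_k(d(B))\big)\big(G^{(k)}(B)-f(N)\big).$$
Each term has norm at most $104\,s\,2^{-k-2}\omega(2^{k+2})\le104\,\omega(s)$. In both cases Lemma 2.1 completes the proof. ∎

## 3. Lipschitz type estimates in symmetric norms

The extension of §2 is not explicit, and its construction is not linear in $f$. We now construct a linear one for smoother functions.

In §§3 and 4, $c$ denotes constants depending only on $n$. A *symmetric norm* $\|\cdot\|_{\mathfrak I}$ is the operator norm or the norm generated by a symmetric norming function [GK]. It equals $+\infty$ outside the corresponding ideal $\mathfrak I$.

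Call a family of operators $\{a_\theta\}$ on a measure space *bicontractive* if $\int a_\theta^*a_\theta\,d\theta\le I$ and $\int a_\theta a_\theta^*\,d\theta\le I$. For two such families, the transformer
$$\mathcal T(T)=\int a_\theta\,T\,b_\theta\,d\theta\tag{3.1}$$
is contractive in the operator norm and in the trace norm, by the Cauchy–Schwarz inequality. The singular values $s_1\ge s_2\ge\dots$ satisfy
$$\sum_{i\le m}s_i(T)=\inf\{\|T_1\|_{\boldsymbol S_1}+m\|T_2\|:\ T=T_1+T_2\}.$$
So $\mathcal T$ does not increase these sums, and by Ky Fan's theorem it is contractive in every symmetric norm. Averages of transformers (3.1) are again of this form.

**Definition.** *A letter of index $j$ is a function $\lambda\mapsto\phi(C-\lambda_j)$ on $\mathbb R^n$, where $C$ is self-adjoint and $\phi$ is continuous with $\|\phi\|_{L^2}\le1$ and $\|\phi\|_{L^\infty}\le1$. A word is a product of letters whose indices are consecutive modulo $n$.*

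Suppose that every index in a set $J$ occurs in a word $w$. Then $w$ is bicontractive as a family in $(\lambda_j)_{j\in J}$, for any fixed values of the other variables. Indeed, remove the letters of $w^*w$ from the inside out. At the last occurrence of an index $j\in J$ use $\int|\phi(C-\lambda_j)|^2d\lambda_j\le I$, and otherwise use $|\phi|\le1$. The same argument applies to $ww^*$.

**Lemma 3.1.** *Let $a_\lambda$ and $b_\lambda$ be words, possibly empty, of total length at least $3n$. Let $\{D_\theta\}$ be bicontractive, and let $h$ be a scalar function with $\int|h(\lambda,\theta)|^2d\theta\le1$ for all $\lambda$. Then*
$$T\mapsto\iint h(\lambda,\theta)\,a_\lambda\,T\,b_\lambda D_\theta\,d\lambda\,d\theta$$
*has the form (3.1). The left family is built from $h$ and $a$ only, and the right family from $h$, $b$ and $D$ only.*

*Proof.* If both words have length at least $n$, take the families $ha_\lambda$ and $b_\lambda D_\theta$. Otherwise write $\lambda=(\lambda',\lambda'')$, where $\lambda'$ consists of the variables of the shorter word. The longer word is then a product of two words of length at least $n$. We use the inequality $(\int xy)^*(\int xy)\le\|\int xx^*\|\int y^*y$ and its adjoint version.

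If $a$ is the shorter word, write $b=b'b''$ and put $\beta_{\lambda'}=\iint h\,b'b''D_\theta\,d\lambda''d\theta$. Then
$$\beta_{\lambda'}^*\beta_{\lambda'}\le\iint D_\theta^*b''^*b''D_\theta\,d\lambda''d\theta,\qquad\beta_{\lambda'}\beta_{\lambda'}^*\le\int b'b'^*\,d\lambda''.$$
Integrating in $\lambda'$ shows that $\beta$ is bicontractive. Take the families $a_{\lambda'}$ and $\beta_{\lambda'}$.

If $b$ is the shorter word, write $a=a'a''$ and put $\alpha_{\lambda',\theta}=\int h\,a'a''\,d\lambda''$. Then
$$\alpha^*\alpha\le\int|h|^2a''^*a''\,d\lambda'',\qquad\alpha\alpha^*\le\int|h|^2a'a'^*\,d\lambda''.$$
So $\alpha$ is bicontractive in $(\lambda',\theta)$. Take the families $\alpha_{\lambda',\theta}$ and $b_{\lambda'}D_\theta$. ∎

Fix real even functions $u,v$ on $\mathbb R$ with Fourier transforms in $C_c^\infty$, such that
$$u(0)=1,\quad\operatorname{supp}\hat u\subset[-1,1],\quad\hat v=1\text{ on }[-16,16],\quad\operatorname{supp}\hat v\subset[-17,17].$$
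Here $\hat v(\xi)=\int v(t)e^{-it\xi}dt$. For $k\in\mathbb Z$ put
$$u_\lambda=u(2^k(A_1-\lambda_1))\cdots u(2^k(A_n-\lambda_n)),$$
and define $v_\lambda$ in the same way. For a bounded function $g$ put
$$\Phi_k(g)=\Phi_k^A(g)=2^{kn}\int_{\mathbb R^n}g(\lambda)\,u_\lambda v_\lambda u_\lambda\,d\lambda .$$
The integral converges in norm. Thus each operator occurs three times, instead of once as in the ordered calculus. Related products serve as approximate joint measurements in [H].

Let $\mathscr E_\rho$ be the space of bounded continuous functions whose Fourier transforms are supported in $\{|\xi|\le\rho\}$.

**Lemma 3.2.**

(i) $\|\Phi_k(g)\|\le c\|g\|_\infty$.

(ii) *If $N$ is commuting and $g\in\mathscr E_{2^{k+2}}$, then $\Phi_k^N(g)=g(N)$.*

(iii) *For all tuples $A,B$ and every bounded $R$,*
$$\Phi_k^A(g)R-R\Phi_k^B(g)=c\,2^k\|g\|_\infty\sum_j\mathcal T_j(A_jR-RB_j).$$
*Here the $\mathcal T_j$ have the form (3.1). Their left families do not depend on $B$, and their right families do not depend on $A$.*

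*Proof.* By rescaling, let $k=0$. Up to a constant, $u_\lambda v_\lambda u_\lambda$ is a word of length $3n$. So (i) follows from Lemma 3.1 with $T=I$ and a one-point $\theta$-space.

For (ii), fix $x\in\mathbb R^n$. The function $\lambda\mapsto g(\lambda)\prod_ju^2(x_j-\lambda_j)$ has spectrum in $[-6,6]^n$. It is therefore reproduced by convolution with $\prod_jv(\lambda_j)$, and its value at $x$ is $g(x)$.

For (iii), let $\phi$ be $u$ or $v$. Cauchy's formula gives $\phi(t)=\int(z-t)^{-1}d\nu(z)$, with a finite measure $\nu$ on the lines $\operatorname{Im}z=\pm1$. Hence
$$\phi(C)R-R\phi(C')=\int(z-C)^{-1}(CR-RC')(z-C')^{-1}\,d\nu(z).\tag{3.2}$$
Apply the Leibniz rule to the $3n$ factors of $u_\lambda v_\lambda u_\lambda$, and then (3.2). The functions $\pi^{-1/2}(z-t)^{-1}$ define letters. So in each term $A_jR-RB_j$ stands between a word in $A$ and a word in $B$, of total length $3n+1$. Lemma 3.1 applies. ∎

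As in [Pe1], we now sum over a Littlewood–Paley decomposition. Let $\chi$ be a smooth real radial function, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $V_k$ be the Fourier multiplier with symbol $\chi(2^{-k}\xi)$, and put $f_k=V_kf-V_{k-1}f$. The homogeneous class $B^1_{\infty,1}(\mathbb R^n)$ consists of the functions
$$f=f(0)+\sum_{k\in\mathbb Z}(f_k-f_k(0))\quad\text{with}\quad\|f\|_{B^1_{\infty,1}}=\sum_k2^k\|f_k\|_\infty<\infty.$$
Functions in the Hölder class $\Lambda_\alpha$, $0<\alpha<1$, have the same expansion, with $\|f_k\|_\infty\le c\,2^{-k\alpha}\|f\|_{\Lambda_\alpha}$.

**Definition.** *For $f$ in $B^1_{\infty,1}(\mathbb R^n)$ or in $\Lambda_\alpha(\mathbb R^n)$, put*
$$f\langle A\rangle=f(0)I+\sum_{k\in\mathbb Z}\big(\Phi_k^A(f_k)-f_k(0)I\big).$$

By Lemma 3.2 with $B=0$, the $k$th term has norm at most $c\|f_k\|_\infty\min\{1,2^k\|A\|\}$. So the series converges in norm. The calculus is linear in $f$, respects direct sums and unitary equivalence, and satisfies $f\langle N\rangle=f(N)$. Summing Lemma 3.2(iii) over $k$ gives the main result of this section.

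**Theorem 3.3.** *Let $f\in B^1_{\infty,1}(\mathbb R^n)$. For every symmetric norm, all tuples $A,B$ and every bounded $R$,*
$$\|f\langle A\rangle R-Rf\langle B\rangle\|_{\mathfrak I}\le c\,\|f\|_{B^1_{\infty,1}}\|AR-RB\|_{\mathfrak I}.$$
*In particular, $A\mapsto f\langle A\rangle$ is Lipschitz in the operator norm and in every $\boldsymbol S_p$, $1\le p<\infty$.*

The one-variable arguments of [AP1] and [AP2] now carry over as well.

**Theorem 3.4.** *Let $f\in\Lambda_\alpha(\mathbb R^n)$, $0<\alpha<1$, and $1<p<\infty$. Then*
$$\|f\langle A\rangle-f\langle B\rangle\|\le c_{n,\alpha}\|f\|_{\Lambda_\alpha}\|A-B\|^\alpha,$$
$$\|f\langle A\rangle-f\langle B\rangle\|_{\boldsymbol S_{p/\alpha}}\le c_{n,\alpha,p}\|f\|_{\Lambda_\alpha}\|A-B\|_{\boldsymbol S_p}^\alpha.$$

*Proof.* Consider the norm $\|T\|_{(m)}=m^{-1}\sum_{i\le m}s_i(T)$, and put $\delta_m=\|A-B\|_{(m)}$. By Lemma 3.2(i) and (iii),
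$$s_m(f\langle A\rangle-f\langle B\rangle)\le\|f\langle A\rangle-f\langle B\rangle\|_{(m)}\le c\sum_k\|f_k\|_\infty\min\{1,2^k\delta_m\}\le c_{n,\alpha}\|f\|_{\Lambda_\alpha}\delta_m^\alpha.$$
The case $m=1$ is the first estimate. Hardy's inequality gives the second. ∎

## 4. Functions of almost commuting tuples

Fix a tuple $A$ and a symmetric norm for which
$$\varkappa=\max_{i,j}\|[A_i,A_j]\|_{\mathfrak I}<\infty.$$
Put $W(\xi)=e^{i\xi_1A_1}\cdots e^{i\xi_nA_n}$ and $e_\xi(x)=e^{i\xi\cdot x}$.

**Lemma 4.1.**

(i) *If $|\xi|\le2^{k+1}$, then $\|\Phi_k(e_\xi)-W(\xi)\|_{\mathfrak I}\le c\,4^k\varkappa$.*

(ii) *If $l<k$, $f\in\mathscr E_{2^{l+2}}$ and $g\in\mathscr E_{2^{k+2}}$, then*
$$\|\Phi_k(gf)-\Phi_k(g)\Phi_l(f)\|_{\mathfrak I}\le c\,2^{k+l}\varkappa\,\|f\|_\infty\|g\|_\infty.$$

*Proof.* By rescaling, let $k=0$.

(i) Write the factors as Fourier integrals and integrate in $\lambda$. This expresses $\Phi_0(e_\xi)$ as the integral of $W(\eta)W(\xi-\eta-\zeta)W(\zeta)$ against
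$$(2\pi)^{-2n}\prod_j\hat u(\eta_j)\hat u(\zeta_j)\,d\eta\,d\zeta,$$
because $\hat v=1$ at all the relevant points. This measure has compact support and total mass $1$. Now reorder the exponentials, using $\|[e^{isA_i},e^{itA_j}]\|_{\mathfrak I}\le|st|\varkappa$.

(ii) Apply Lemma 3.2(ii) and (iii) at level $l$ to the scalar tuple $\lambda I$ and to $A$, with $R=I$. The left families are scalar, so
$$f(\lambda)I-\Phi_l(f)=\sum_j(\lambda_j-A_j)\,d_j(\lambda),\qquad d_j(\lambda)=c\,2^l\|f\|_\infty\int h_j(\lambda,\theta)D_{j,\theta}\,d\theta.\tag{4.1}$$
Here $\int|h_j|^2d\theta\le1$, and the family $\{D_{j,\theta}\}$ is bicontractive and independent of $\lambda$.

By its construction from (3.2), $d_j$ is a sum of three integrals over an auxiliary variable $\mu\in\mathbb R^n$. In each of them, $\lambda_j$ enters only through scalar factors $\phi(2^l(\lambda_j-\mu_j))$ and one divided difference
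$$\frac{\phi(2^l(\lambda_j-\mu_j))-\phi(2^l(A_j-\mu_j))}{\lambda_j-A_j}.$$
The functions $\phi$ that occur here form an initial segment of $u,v,u$. Hence $d_j$, as a function of $\lambda_j$, is bounded and has spectrum in $[-19\cdot2^l,19\cdot2^l]\subset[-9.5,\,9.5]$.

By (4.1),
$$\Phi_0(gf)-\Phi_0(g)\Phi_l(f)=\sum_j\int g(\lambda)\,u_\lambda v_\lambda u_\lambda\,(\lambda_j-A_j)\,d_j(\lambda)\,d\lambda.$$
Move the factor $\lambda_j-A_j$ to the left until it meets $v(A_j-\lambda_j)$. The Fourier transform of $(\lambda_j-A_j)v(A_j-\lambda_j)$ in $\lambda_j$ vanishes on $[-16,16]$. The spectral radii in $\lambda_j$ of the other factors add up to at most $4+2+9.5<16$. So the resulting term has integral zero.

There remain fewer than $2n$ commutator terms for each $j$. By (3.2), each is an integral against a finite measure of expressions
$$\int g(\lambda)\,a_\lambda[A_i,A_j]\,b_\lambda\,d_j(\lambda)\,d\lambda,$$
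where $a,b$ are, up to constants, words of total length $3n+1$. Insert the formula for $d_j$ from (4.1) and apply Lemma 3.1 with $h=gh_j/\|g\|_\infty$. ∎

The bounded functions in $B^1_{\infty,1}$ form a Banach algebra under the norm $\|f\|_\infty+\|f\|_{B^1_{\infty,1}}$. The calculus is continuous on it.

**Theorem 4.2.** *For bounded $f,g\in B^1_{\infty,1}(\mathbb R^n)$, every tuple $A$ and every symmetric norm,*
$$\|(gf)\langle A\rangle-g\langle A\rangle f\langle A\rangle\|_{\mathfrak I}\le c\,\|f\|_{B^1_{\infty,1}}\|g\|_{B^1_{\infty,1}}\max_{i,j}\|[A_i,A_j]\|_{\mathfrak I}.$$

*Proof.* Put $\Psi_k=\Phi_k-\Phi_{k+1}$. Apply Lemma 4.1 at level $k+1$, with $\xi=0$ in (i) and $g=1$ in (ii). Together with Lemma 3.2(i), this gives
$$\|\Psi_k(h)\|\le c\|h\|_\infty,\qquad\|\Psi_k(h)\|_{\mathfrak I}\le c\,4^k\varkappa\|h\|_\infty,\qquad h\in\mathscr E_{2^{k+2}}.\tag{4.2}$$
Summation by parts gives
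$$h\langle A\rangle=\Phi_m(h)+\sum_{k<m}\Psi_k(V_kh),\qquad h\in\mathscr E_{2^m}.\tag{4.3}$$
The boundary term $\Phi_{k+1}(V_kh)-(V_kh)(0)I$ tends to $0$ as $k\to-\infty$, by Lemma 3.2.

First let $f\in\mathscr E_{2^l}$ and $g\in\mathscr E_{2^m}$, with $l\le m$ and $\|f\|_\infty,\|g\|_\infty\le1$. We claim that the left side of the inequality in the theorem is at most $c\,2^{l+m}\varkappa$. Put $F=\Phi_l(f)$. By (4.3),
$$(gf)\langle A\rangle-g\langle A\rangle F=\big(\Phi_{m+1}(gf)-\Phi_{m+1}(g)F\big)+\sum_{k\le m}\big(\Psi_k(V_k(gf))-\Psi_k(V_kg)F\big).$$
By Lemma 4.1(ii), the first bracket has $\mathfrak I$-norm at most $c\,2^{l+m}\varkappa$. By (4.2), the terms with $k\le l$ contribute at most $c\,4^l\varkappa$. For $l<k\le m$, write the $k$th term as
$$\Psi_k\big(V_k(gf)-fV_kg\big)+\big(\Psi_k(fV_kg)-\Psi_k(V_kg)F\big).$$
Bernstein's inequality gives $\|V_k(gf)-fV_kg\|_\infty\le c\,2^{-k}\|\nabla f\|_\infty\le c\,2^{l-k}$. So both parts have $\mathfrak I$-norm at most $c\,2^{l+k}\varkappa$, by (4.2) and Lemma 4.1(ii).

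It remains to estimate
$$g\langle A\rangle(f\langle A\rangle-F)=\Big(\Phi_m(g)+\sum_{k<m}\Psi_k(V_kg)\Big)\sum_{k'<l}\Psi_{k'}(V_{k'}f).$$
By (4.2), the terms containing $\Phi_m(g)$ contribute at most $c\,4^l\varkappa$. The product indexed by $(k,k')$ has $\mathfrak I$-norm at most $c\,4^{\min(k,k')}\varkappa\le c\,2^{k+k'}\varkappa$. Summing proves the claim.

The claim also holds for $l>m$. Indeed, $f\langle A\rangle^*$ is the value at $\bar f$ of the same calculus with the variables listed in reverse order, so we can take adjoints.

For general $f$, write $f=V_Kf+\sum_{l>K}f_l$, and do the same for $g$. Apply the claim to every pair of terms and let $K\to-\infty$. Since $2^K\|V_Kf\|_\infty\to0$, the theorem follows. ∎

**Remark.** Thus $f\mapsto f\langle A\rangle$ is a homomorphism modulo any of our ideals that contains the commutators $[A_i,A_j]$. On Schwartz functions it agrees with the ordered calculus modulo that ideal. Indeed, summing Lemma 4.1(i) gives
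$$\Big\|f\langle A\rangle-(2\pi)^{-n}\int\hat f(\xi)W(\xi)\,d\xi\Big\|_{\mathfrak I}\le c\,\varkappa\int|\xi|^2|\hat f(\xi)|\,d\xi.$$

## 5. Lipschitz type estimates in the trace norm

We now show that Theorem 2.4 does not hold in the trace norm, and that Theorem 3.3 cannot cover all operator Lipschitz functions. Johnson and Williams [JW] proved that operator Lipschitz functions of one variable are differentiable. For commuting pairs this is false [AP3]. It becomes true again once noncommuting tuples are admitted.

**Theorem 5.1.** *Let $F$ be an extension of $f:\mathbb R^n\to\mathbb C$ to tuples of Hermitian matrices of all sizes. Suppose that one of the following holds, with $L$ independent of the size:*

(a) $\|F(A)-F(B)\|_{\boldsymbol S_1}\le L\|A-B\|_{\boldsymbol S_1}$;

(b) $\|F(A)-F(B)\|\le L\|A-B\|$, *and $F$ respects direct sums and unitary equivalence.*

*Then $f$ is differentiable at every point of $\mathbb R^n$.*

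*Proof.* By translation, it suffices to consider the origin and to assume that $f(0)=0$. In this proof $\|\cdot\|$ is the trace norm in case (a) and the operator norm in case (b).

*Step 1.* We find an extension $G$ of $f$ such that
$$\Big\|\Big(\bigoplus_iG(A^{(i)})\Big)R-R\Big(\bigoplus_kG(B^{(k)})\Big)\Big\|\le2L\,\Big\|\Big(\bigoplus_iA^{(i)}\Big)R-R\Big(\bigoplus_kB^{(k)}\Big)\Big\|\tag{5.1}$$
for all finite lists of matrix tuples and all matrices $R$.

In case (a), replace $F(A)$ by the average of $U^*F(UAU^*)U$ over the unitary group. Then $F$ respects unitary equivalence in both cases. Comparing $T$ with $e^{itS}Te^{-itS}$ and letting $t\to0$, we get
$$\|[F(T),S]\|\le L\|TS-ST\|\qquad\text{for }S=S^*.\tag{5.2}$$
In case (b), the choice $S=\begin{pmatrix}0&R\\R^*&0\end{pmatrix}$ gives (5.1) with $G=F$.

In case (a), let $\Sigma$ be a finite set of matrix tuples that contains, with each tuple, the zero tuple of the same size. For an integer $m$ put
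$$T=\bigoplus_{A\in\Sigma}A\otimes I_{\nu(A)},$$
where $\nu(A)=m^2$ if $A$ is commuting and $\nu(A)=m$ otherwise. The matrix $F(T)$ commutes with every unitary that commutes with $T$. Therefore $F(T)=\bigoplus_AG_m(A)\otimes I_{\nu(A)}$ for some matrices $G_m(A)$. By (5.2), $G_m$ satisfies (5.1) for lists from $\Sigma$ of total length at most $m$.

Replacing the noncommuting blocks of $T$ by zero produces a commuting tuple. So (a) gives, for every commuting $N\in\Sigma$,
$$m^2\|G_m(N)-f(N)\|\le Lm\sum_{A\in\Sigma}\|A\|.$$
Also $\|G_m(A)-G_m(0)\|\le2L\|A\|$, by (5.1) with $R=I$. A limit point as $m\to\infty$ is therefore an extension of $f$ on $\Sigma$ that satisfies (5.1) and has norm at most $2L\|A\|$ at $A$. Tychonoff's theorem now yields $G$ on all matrix tuples.

*Step 2.* Let $A,B$ be tuples and $X,Y$ matrices, all of the same size, with $A_jX=YB_j$ for every $j$. Let $\mathsf A$ and $\mathsf B$ be limit points of the bounded families $G(tA)/t$ and $G(sB)/s$ as $t,s\to0^+$. We claim that
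$$\mathsf AX=Y\mathsf B.\tag{5.3}$$

Let $\gamma=(\gamma_{ik})$ be a scalar $q\times q$ matrix. From the sequences that define $\mathsf A$ and $\mathsf B$, choose numbers $t_1>s_1>t_2>\dots>t_q>s_q$. Apply (5.1) with $A^{(i)}=t_iA$, $B^{(k)}=s_kB$ and the block matrix
$$R_{ik}=\begin{cases}\gamma_{ik}X/t_i,&i\le k,\\-\gamma_{ik}Y/s_k,&i>k.\end{cases}$$
Let $t_1$ and the ratios of consecutive numbers tend to zero. On the right of (5.1), the $(i,k)$ block tends to $\gamma_{ik}A_jX=\gamma_{ik}YB_j$. On the left, it tends to $\gamma_{ik}\mathsf AX$ if $i\le k$, and to $\gamma_{ik}Y\mathsf B$ if $i>k$. Writing $\Delta\gamma$ for the upper triangular part of $\gamma$, we obtain
$$\|\Delta\gamma\|\,\|\mathsf AX-Y\mathsf B\|\le\|\gamma\|\Big(\|Y\mathsf B\|+2L\max_j\|A_jX\|\Big).$$
The norm of triangular truncation tends to infinity with $q$, both in the operator norm and in the trace norm [KP]. This proves (5.3).

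*Step 3.* Taking $A=B$ and $X=Y=I$ in (5.3), we see that the limit $H(A)=\lim_{t\to0^+}G(tA)/t$ exists. By (5.1), $H$ is Lipschitz. It extends the function $h(x)=\lim_{t\to0^+}f(tx)/t$.

For an invertible matrix $C$, apply (5.3) with $A=CBC^*$, $X=(C^*)^{-1}$ and $Y=C$. This gives
$$H(CBC^*)=C\,H(B)\,C^*.$$
By continuity the identity holds for every $C$. Take $B_j=\operatorname{diag}(x_j,y_j)$ and $C=\begin{pmatrix}1&1\\0&0\end{pmatrix}$. Then $h(x+y)=h(x)+h(y)$, so the continuous function $h$ is real-linear. Since $f$ is Lipschitz, $f(tx)/t\to h(x)$ uniformly on the unit sphere. Thus $f$ is differentiable at $0$. ∎

**Construction.** We use a function from [AP3, §3]. Write $\zeta=x_1+ix_2$ and put $f(x)=\zeta\,\epsilon(\zeta)$, where $\epsilon(\zeta)=\zeta/\bar\zeta$ and $\epsilon(0)=1$. For normal operators $Z_1,Z_2$,
$$f(Z_1)-f(Z_2)=\epsilon(Z_1)(Z_1-Z_2)+(Z_1-Z_2)\epsilon(Z_2)-\epsilon(Z_1)(Z_1-Z_2)^*\epsilon(Z_2).$$
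So $f$ is Lipschitz on commuting tuples in every symmetric norm. It is homogeneous of degree one and is not linear, so it is not differentiable at $0$. Theorems 2.4 and 5.1 now give our last result.

**Theorem 5.2.** *For every $n\ge2$ there is a function on $\mathbb R^n$ that is Lipschitz on commuting tuples in all symmetric norms, but has no extension to matrix tuples that is Lipschitz in the trace norm uniformly in the size. It has Lipschitz extensions in the operator norm, but none of them respects both direct sums and unitary equivalence.*

**Remark.** Two questions are not settled here. The first is to describe the functions with a trace norm Lipschitz extension. They include $B^1_{\infty,1}$, and they are all differentiable. The second is whether every Lipschitz function has an $\boldsymbol S_p$-Lipschitz extension for $1<p<\infty$. The estimate on commuting tuples is known [PS], [KPSS], and for $p=2$ Kirszbraun's theorem supplies an extension.
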